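# The exact price of anarchy of algorithmic monoculture, with correlated advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg, Sinanaj and Tardos proved that the hiring game of algorithmic monoculture has price of anarchy at most 2 when the advice sources are independent and stochastically consistent. We show that the exact value for $n$ firms is $2-1/n$. It is already tight in the original Kleinberg–Raghavan model with Gaussian noise. Our upper bound also holds under weaker hypotheses: it allows natural forms of correlation between sources, several hires per firm, and inconsistent sources outside the benchmark profile. Some restriction on correlation is necessary. For consistent but arbitrarily correlated sources, the price of anarchy is exactly $1+\binom n2$ for $n\ge3$.

## 1. Model and previous results

There are $n\ge2$ firms and $m$ candidates. The candidates have a random value vector $x\in[0,\infty)^m$ with finite mean, and we write $x(S)=\sum_{c\in S}x_c$. Each *technology* $R$ in a finite set $\mathcal R$ outputs one ranking $r^R$ of the candidates. The joint law of the values and rankings is arbitrary unless stated otherwise.

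Firm $i$ has a quota $q_i\ge1$ and chooses a technology $s_i$ from a menu $\mathcal R_i\subseteq\mathcal R$. The firms are then called in an independent, uniformly random order. Firm $i$ hires the $q_i$ highest remaining candidates in $r^{s_i}$, or all of them if fewer remain. Her utility $u_i(s)$ is the expected value she hires, and welfare is $W(s)=\sum_i u_i(s)$.

A *coarse correlated equilibrium* (CCE) is a distribution over profiles such that $\mathbb E\,u_i(s)\ge \mathbb E\,u_i(R,s_{-i})$ for all $i$ and $R\in\mathcal R_i$. Pure and mixed Nash equilibria are CCEs. The *price of anarchy* (PoA) of a class of games is the supremum of $\max_tW(t)/\mathbb E\,W(s)$ over its games and their equilibria. Our upper bounds hold for CCEs and our lower bounds use pure Nash equilibria, so the values we find are the same for all these concepts.

Let $\rho\in(0,1]$. A technology is *$\rho$-stochastically consistent* ($\rho$-SC) if
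$$\Pr(r=\pi\mid x)\ge\rho\,\Pr(r=\pi'\mid x)$$
whenever $x_k\ge x_\ell$, $\pi$ ranks $k$ above $\ell$, and $\pi'$ is $\pi$ with $k$ and $\ell$ exchanged. SC means 1-SC.

**Previous results.** Kleinberg and Raghavan [KR] introduced the game with unit quotas and menus $\{A,H_i\}$, where $A$ is a shared algorithm and the $H_i$ are i.i.d. human evaluators. They asked for price of anarchy bounds.

The best known bounds are those of Kleinberg, Sinanaj and Tardos [KST]. They assume unit quotas and technologies that are mutually independent given $x$, and prove:

- If all technologies are SC, the PoA is at most $2$. This is their main theorem.
- An example with two shared technologies has PoA $2-\frac2{n+1}-o(1/n)$.

They show that Kendall-tau Mallows rankings and rankings with i.i.d. log-concave additive noise are SC. They also state the bound $1+\rho^{-2}$ for $\rho$-SC technologies, which we discuss in Section 7.

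The constant $2-1/n$ is known for equal-sharing covering games ([G]; see also [N]). That result does not apply here, because a firm whose favourite is taken moves down her ranking and changes what later firms receive.

## 2. Results

Independence is a restrictive assumption. It fails if two firms add their own noise to one vendor's score, and real models make correlated errors [KGPG]. We replace it by a weaker condition: a unanimous comparison of two candidates should be at least as likely to be right as wrong.

For candidates $k\ne\ell$, the *mask* $M_{k\ell}$ is the list of all rankings with $k$ and $\ell$ each replaced by a blank. Put $\sigma_R=+1$ if $r^R$ ranks $k$ above $\ell$, and $\sigma_R=-1$ otherwise. The mask and the sign vector $\sigma$ together determine all rankings.

**Definition.** Let $\gamma\in(0,1]$. A set $\mathcal B\subseteq\mathcal R$ is *$\gamma$-jointly consistent* ($\gamma$-JC) if, for all $k\neq \ell$ and all nonempty $T\subseteq\mathcal B$,
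$$\Pr(\sigma_T\equiv+1\mid x,M_{k\ell})\ \ge\ \gamma\,\Pr(\sigma_T\equiv-1\mid x,M_{k\ell})\quad\text{a.s. on }\{x_k>x_\ell\}.$$
JC means 1-JC.

Let $w_\tau(s)$ be the expected value hired at the $\tau$-th turn under $s$, and put
$$L(s)=\sum_{\tau=1}^n\frac{\tau}{n+1}\,w_\tau(s).$$

**Theorem 1 (upper bound).** *Let the quotas be arbitrary, and let $t$ be a profile whose technologies form a $\gamma$-JC set. Put $\lambda=\frac1n+\frac{n-1}{n\gamma}$. Every profile $s$ satisfies*
$$W(t)\le\lambda\sum_iu_i(t_i,s_{-i})+W(s)-\max\{W(s)/n,\ L(s)\}.\tag{1}$$
*Consequently every CCE satisfies*
$$W(t)\le\Big(1+\frac{n-1}{n\gamma}\Big)\,\mathbb E\,W(s).\tag{2}$$
*In particular, if the technologies of some optimal profile are JC, the PoA is at most $2-1/n$.*

For two firms the bound is $3/2$ instead of $2$. The term $L$ gives a gain that does not vanish as $n$ grows. If $\gamma=1$ and a fraction $\alpha$ of equilibrium welfare is hired at turns $\tau\ge(n+1)/2$, then (1) bounds the ratio by $2-\alpha/2$.

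**Proposition 2 (scope).**

(a) *Suppose that, given $x$, the technologies in $\mathcal B$ are mutually independent and independent of the rest, and each $R\in\mathcal B$ is $\rho_R$-SC. Then $\mathcal B$ is $\big(\prod_{R\in\mathcal B}\rho_R\big)$-JC.*

(b) *Take a finite rooted tree whose root has score vector $x$. Every other node adds fresh noise to its parent's scores. This noise is i.i.d. across candidates, with a log-concave density that may depend on the node. If each technology ranks by the scores at some non-root node, then $\mathcal R$ is JC.*

(c) *Suppose technology $R$ ranks by $x_c+\varepsilon_c^R$, where the vectors $(\varepsilon_c^R)_R$ are i.i.d. $N(0,\Sigma)$ across candidates and independent of $x$. If $\Sigma^{-1}$ has nonpositive off-diagonal entries and nonnegative row sums, then $\mathcal R$ is JC.*

By (a), Theorem 1 improves the main theorem of [KST] for every $n$. It also allows the technologies outside $t$ to be arbitrary. For example, suppose an independent algorithm with any bias is offered to firms that have independent SC evaluators. Every equilibrium then keeps at least a fraction $n/(2n-1)$ of the all-human welfare.

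Part (b) covers a foundation model that is adapted by several vendors and then by their clients.

**Theorem 3 (tightness).** *Fix $n\ge2$. The following hold with unit quotas and technologies that are independent given $x$.*

(a) *For every $\gamma\in(0,1]$, games in which $\mathcal R$ is $\gamma$-JC have PoA exactly $1+\frac{n-1}{n\gamma}$. The PoA in the SC model of [KST] is exactly $2-1/n$.*

(b) *The ratio $2-1/n$ is approached with menus $\{A,H_i\}$ and additive Gaussian noise, where $A$ is more accurate than the i.i.d. humans and is strictly dominant.*

(c) *With SC menus $\{A,H_i\}$ and i.i.d. humans, the ratio of all-human welfare to the welfare of a strict all-algorithm equilibrium can approach $2-1/n$.*

**Theorem 4 (arbitrary correlation).** *Let $n\ge3$. Among games with unit quotas in which each technology is SC, with no condition on their joint law, the PoA is exactly $1+\binom n2$.*

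**Methods.** We follow [KST] in splitting benchmark hires into "snatched" and "available" ones, and in exchanging pairs of candidates. Inequality (1) is a smoothness inequality in the sense of Roughgarden [R]. There are two new ingredients. First, the event on which an exchange is needed is a subcube of sign vectors, which lets us drop independence. Second, we run the two profiles in independent orders. An argument that works for each fixed order, as that of [KST] does, cannot beat 2 (see the end of Section 5).

## 3. Proof of Theorem 1

A *schedule* is a fixed finite sequence of technologies. To *run* it, start from the full pool of candidates. At each step, remove the highest remaining candidate, if there is one, in that step's ranking. A profile and an order of the firms define a schedule in which firm $i$ has $q_i$ consecutive steps.

**Lemma 5 (exchange).** *Run two schedules separately on the same rankings, and let $C$ and $D$ be the sets they remove. Suppose that $R$ and all technologies of the second schedule lie in a $\gamma$-JC set $\mathcal B$. Fix $j\ge1$. Let $a$ be the $j$-th highest candidate of $r^R$ outside $C$, and let $b$ be the $j$-th highest outside $C\cup D$. Give nonexistent candidates value $0$. Then $\mathbb E\,x_a\ge\gamma\,\mathbb E\,x_b$.*

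*Proof.* If $b$ exists, then $a$ exists and is weakly above $b$ in $r^R$.

Fix $x$, two candidates with $x_k>x_\ell$, and the mask $M_{k\ell}$. Everything is now a function of $\sigma$. Let
$$E=\{\sigma: a=\ell,\ b=k\}.$$

*Claim. Either $E$ is empty, or $E=\{\sigma:\sigma_T\equiv-1\}$ for some nonempty $T\subseteq\mathcal B$.*

Suppose $\sigma^0\in E$, and consider both runs under $\sigma^0$. Neither removes $k$, so the pool is never exhausted. Define the *window* of a step as the positions of its ranking from the top down to the position picked under $\sigma^0$, inclusive. Each candidate in the window is removed at or before that step. We use the following observation.

$(*)$ If a run under $\sigma$ agrees with the run under $\sigma^0$ before some step, and that step's window has the same entries under both sign vectors, then the runs agree at that step too.

Under $\sigma^0$ we have $k,\ell\notin C$, so no window of the first run contains a blank. By $(*)$, the set $C$ is the same for every $\sigma$.

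Under $\sigma^0$ we also have $k\notin D$. So a window of the second run contains at most one blank. Such a blank is the upper of the two blanks in its ranking, and it holds $\ell$. Call a step of the second run *critical* if its window contains a blank. Let $T$ consist of $R$ and the technologies of the critical steps. Then $T\subseteq\mathcal B$ and $\sigma^0_T\equiv-1$. For an arbitrary $\sigma$, one of three cases applies.

1. $\sigma_T\equiv-1$. All windows have the same entries as under $\sigma^0$, so $D$ is unchanged by $(*)$. The ranking $r^R$ is also unchanged. Hence $\sigma\in E$.

2. $\sigma_R=+1$. Then $k$ is above $\ell$ in $r^R$, so $\sigma\notin E$.

3. Some critical step uses a technology $F$ with $\sigma_F=+1$. Take the first such step. By $(*)$, the runs agree before it, so $k$ is still available. All candidates above the upper blank of $F$ have already been removed, because they lie above the position picked under $\sigma^0$. That blank now holds $k$, so this step removes $k$. Thus $k\in D$ and $\sigma\notin E$.

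This proves the claim.

Replacing $\sigma$ by $-\sigma$ exchanges the names $k$ and $\ell$ in every ranking, and running a schedule commutes with renaming. Hence $\{\sigma: a=k,\ b=\ell\}=-E$. Applying joint consistency to $T$ and averaging over masks gives
$$P:=\Pr(a=k,b=\ell\mid x)\ \ge\ \gamma P',\qquad\text{where } P':=\Pr(a=\ell,b=k\mid x).$$
The contribution of these two outcomes to $\mathbb E[x_a-\gamma x_b\mid x]$ is
$$P(x_k-\gamma x_\ell)+P'(x_\ell-\gamma x_k)\ \ge\ P'(1-\gamma^2)x_\ell\ \ge\ 0.$$
Sum this over all pairs with $x_k>x_\ell$. In every remaining outcome, either $x_a=x_b$ or $b$ does not exist, so $x_a-\gamma x_b\ge0$. ∎

The next lemma assumes nothing about the advice.

**Lemma 6 (snatching).** *Fix all rankings and a profile $s$, and draw a uniform order $\beta$. Let $C_i$ be the set hired before firm $i$, and let $Y_\tau$ be the set hired by the first $\tau$ firms. Let $J$ be uniform on $\{0,\dots,n\}$ and independent of $\beta$. For every firm $i$ and candidate $c$,*
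$$\Pr(c\in C_i)\le\Big(1-\frac1n\Big)\Pr(c\in Y_n)\qquad\text{and}\qquad\Pr(c\in C_i)\le\Pr(c\in Y_J).$$

*Proof.* We use the standard monotonicity of serial dictatorship. One step maps the removed set $S$ to $S\cup\{e\}$, where $e$ is the highest candidate outside $S$. This map preserves inclusion: if $S\subseteq S'$, then $e$ either lies in $S'$ or is also the highest candidate outside $S'$. By induction, deleting steps from a schedule can only shrink the set it removes.

Let $Y^{-i}$ be the set hired when firm $i$ is deleted from $\beta$. Then $C_i\subseteq Y^{-i}\subseteq Y_n$, and $C_i$ is empty when $i$ is first. The position of $i$ is independent of the relative order of the other firms, which determines $Y^{-i}$. Therefore
$$\Pr(c\in C_i)\le\Pr(i\text{ is not first})\,\Pr(c\in Y^{-i})\le(1-1/n)\Pr(c\in Y_n).$$

For the second bound, insert a marker after the first $J$ firms. The $n$ firms and the marker are then in uniformly random order. So the list of firms other than $i$ that precede the marker has the same law as the list of firms that precede $i$. Running the former list removes a set distributed as $C_i$. By monotonicity, this set is contained in $Y_J$. ∎

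*Proof of Theorem 1.* Draw the values and rankings once, and draw two independent uniform orders $\beta$ and $\beta'$. Run $s$ in order $\beta$, which defines $C_i$ and $Y_\tau$. Run $t$ in order $\beta'$. In this second run, let $D_i$ be the set hired before $i$, and let $O_i$ be the set hired by $i$. Then
$$W(t)=\sum_i\mathbb E\,x(O_i\setminus C_i)+\sum_i\mathbb E\,x(O_i\cap C_i).\tag{3}$$

*Available hires.* Let $N_i$ consist of the $q_i$ highest candidates of $r^{t_i}$ outside $C_i$. Since $C_i$ does not depend on firm $i$'s choice, $\mathbb E\,x(N_i)=u_i(t_i,s_{-i})$.

Each member of $O_i\setminus C_i$ is among the $q_i$ highest candidates of $r^{t_i}$ outside $C_i\cup D_i$. Fix both orders and sum Lemma 5 over $j=1,\dots,q_i$ to get
$$\mathbb E[x(O_i\setminus C_i)\mid\beta,\beta']\le\gamma^{-1}\,\mathbb E[x(N_i)\mid\beta].$$
If $i$ is first in $\beta'$, then $D_i=\emptyset$ and $O_i\setminus C_i\subseteq N_i$, so $\gamma^{-1}$ can be replaced by $1$. This happens with probability $1/n$, independently of $\beta$. Hence
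$$\mathbb E\,x(O_i\setminus C_i)\le\lambda\,u_i(t_i,s_{-i}).\tag{4}$$

*Snatched hires.* Fix the values, the rankings and $\beta'$. The $O_i$ are now fixed disjoint sets, while $\beta$ is still uniform. By Lemma 6,
$$\sum_i\sum_{c\in O_i}x_c\Pr_\beta(c\in C_i)\le\Big(1-\frac1n\Big)\sum_cx_c\Pr_\beta(c\in Y_n).$$
So the second sum in (3) is at most $(1-1/n)W(s)$. The other bound of Lemma 6 shows in the same way that it is at most
$$\mathbb E\,x(Y_J)=\sum_\tau\frac{n+1-\tau}{n+1}\,w_\tau(s)=W(s)-L(s).$$
Together with (3) and (4), these two bounds prove (1).

In a CCE, $\sum_i\mathbb E\,u_i(t_i,s_{-i})\le\mathbb E\,W(s)$. Averaging (1) gives $W(t)\le(\lambda+1-1/n)\,\mathbb E\,W(s)$, which is (2). ∎

## 4. Proof of Proposition 2

Fix $x$ and two candidates with $x_k>x_\ell$.

**(a)** Given the mask, the signs $\sigma_R$ for $R\in\mathcal B$ are independent, and each satisfies $\Pr(\sigma_R=+1)\ge\rho_R\Pr(\sigma_R=-1)$. Multiply these inequalities over $R\in T$.

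For (b) and (c) we use the classical argument behind Griffiths' first inequality [Gr]. Call a law on $\{\pm1\}^V$ *positive* if its mass function is a polynomial in the signs with nonnegative coefficients. For $T\subseteq V$,
$$\mathbf 1\{\sigma_T\equiv+1\}-\mathbf 1\{\sigma_T\equiv-1\}=2^{1-|T|}\sum_{S\subseteq T,\ |S|\text{ odd}}\ \prod_{v\in S}\sigma_v .$$
Every monomial has a nonnegative sum over the cube. So a positive law satisfies $\Pr(\sigma_T\equiv+1)\ge\Pr(\sigma_T\equiv-1)$.

Write $z_c^v$ for the score of candidate $c$ at node or technology $v$, and let $\sigma_v=\operatorname{sign}(z_k^v-z_\ell^v)$. Ties have probability zero. Condition on all scores of the other candidates, and on each unordered pair $\{z_k^v,z_\ell^v\}=\{y_v^+,y_v^-\}$, where $y_v^+>y_v^-$. These data determine the mask, so it suffices to show that the conditional law of $\sigma$ is positive. Exchanging coordinates preserves Lebesgue measure, so this law is proportional to the joint density of the scores of $k$ and $\ell$.

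**(b)** The density is a product over the edges of the tree. Let $v$ have parent $u$ and noise density $\varphi$. The factor for this edge is
$$F=\varphi(y_v^+-y_u^+)\,\varphi(y_v^--y_u^-)\quad\text{if }\sigma_u=\sigma_v,$$
$$F'=\varphi(y_v^+-y_u^-)\,\varphi(y_v^--y_u^+)\quad\text{otherwise.}$$
The two arguments in $F$ lie between the two arguments in $F'$ and have the same sum. Log-concavity therefore gives $F\ge F'$. The factor equals $\frac{F+F'}2+\frac{F-F'}2\sigma_u\sigma_v$, and the root has sign $+1$. Hence the law is positive.

**(c)** Put $Q=\Sigma^{-1}$ and $\Delta=x_k-x_\ell>0$. The vector $d=z_k-z_\ell$ has law $N(\Delta\mathbf 1,2\Sigma)$ and is independent of $z_k+z_\ell$. The conditioning fixes this sum and every $|d_R|$. So the law of $\sigma$ is proportional to
$$\exp\Big(-\frac12\sum_{R<R'}Q_{RR'}|d_Rd_{R'}|\,\sigma_R\sigma_{R'}+\frac\Delta2\sum_R(Q\mathbf 1)_R|d_R|\,\sigma_R\Big).$$
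Every coefficient in the exponent is nonnegative. Since $e^{\theta\xi}=\cosh \theta+\xi\sinh \theta$ for $\xi=\pm1$, the law is positive. ∎

## 5. Proof of Theorem 3

Unless stated otherwise, one uniformly random candidate, the *prize*, has value 1 and the others have value 0. Terms $o(1)$ refer to $m\to\infty$ with $n$ and the other parameters fixed. With unit quotas, a firm always hires one of the first $n$ entries of her ranking.

A *prize technology* orders the non-prize candidates uniformly at random and independently inserts the prize at position $j$ with probability $p_j$. It is $\rho$-SC if $p_i\ge\rho p_j$ for all $i<j$.

**(a)** Every firm chooses between two independent shared prize technologies.

- $A$ puts the prize first with probability $p\in(0,1)$, and otherwise puts it at a uniform position.
- $B$ puts it first with probability $\alpha=\gamma/(\gamma+n-1)$, and at each of the positions $2,\dots,n$ with probability $\alpha/\gamma$.

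Here $A$ is SC and $B$ is $\gamma$-SC, so $\{A,B\}$ is $\gamma$-JC by Proposition 2(a). The all-$B$ profile has welfare 1. In the all-$A$ profile each firm earns $p/n+o(1)$.

Suppose one firm deviates from all-$A$ to $B$. The probability that her first entry is a non-prize candidate who has already been hired is $o(1)$. Up to this error, she gets the prize exactly when it is first in $B$ and still available. She therefore earns
$$\alpha\big(1-(1-1/n)p\big)+o(1).$$
So all-$A$ is a strict equilibrium for large $m$ whenever
$$\frac1p<1-\frac1n+\frac1{n\alpha}=1+\frac{n-1}{n\gamma}.$$
The welfare ratio tends to $1/p$, which can be taken arbitrarily close to the bound (2). For $\gamma=1$ both technologies are SC. This construction is a sharpened form of the example in [KST].

**(b)** Each technology ranks by value plus i.i.d. centred Gaussian noise. As the variance increases, the probability that the prize is ranked first decreases continuously and strictly from $1$ to $1/m$. Fix $p\in(0,1)$ and put $h=(1-p)p/n$. For each large $m$, choose the variances so that this probability is $p$ for $A$ and $h$ for each $H_i$. Then $A$ has the smaller variance.

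We first show that the prize occupies one of the positions $2,\dots,n$ with probability $o(1)$, uniformly in the variance. Rescale the noise to variance 1, and let $Z_1>Z_2>\cdots$ be the non-prize scores. Fix $\eta>0$. The number of these scores above $\sqrt{2\ln m}+\eta$ has mean tending to 0. The number above $\sqrt{2\ln m}-\eta$ is binomial with mean tending to infinity. Thus $Z_1-Z_n\to0$ in probability. The prize's score is independent of these scores and has density at most 1. It therefore lies in $[Z_n,Z_1]$ with probability at most $\mathbb E\min\{1,Z_1-Z_n\}=o(1)$.

Whatever the others do, a firm using $H_i$ thus earns at most $h+o(1)$. A firm using $A$ earns at least $p/n>h$, counting only the orders in which she is first. So $A$ is strictly dominant for large $m$, and the equilibrium welfare is $p+o(1)$.

The prize is hired whenever some ranking in use puts it first. Hence
$$W(A,H_2,\dots,H_n)\ge1-(1-p)(1-h)^{n-1}=(2-1/n)\,p-O(p^2).$$
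Let $m\to\infty$ and then $p\to0$.

**(c)** Give $n-1$ of the non-prize candidates a small value $\eta>0$. Let $A$ be as in (a). Each $H_i$ independently lists the $n$ positive-value candidates in uniform order, followed by the rest in uniform order. All these technologies are SC.

The all-human welfare is at least 1, and each firm earns $p/n+o(1)$ under all-$A$. By the calculation in (a), a deviation to $H_i$ earns at most
$$\tfrac1n\big(1-(1-1/n)p\big)+\eta+o(1).$$
If $1/p<2-1/n$, then all-$A$ is a strict equilibrium for small $\eta$ and large $m$. The welfare ratio is at least $1/p-o(1)$. ∎

**The random order is necessary.** Take two firms, with firm 1 always first. Let $A$ and $A'$ be independent copies of the technology $A$ from (a), and let the menus be $\{A,A'\}$ and $\{A\}$. Then $(A,A)$ is an equilibrium of welfare $p+o(1)$, while $(A',A)$ has welfare $2p-p^2+o(1)$. So for a fixed order the constant 2 cannot be improved, even when $n=2$.

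## 6. Proof of Theorem 4

**Upper bound.** Fix profiles $s$ and $t$, and use the notation of Section 3. Let $f_i$ be the first entry of $r^{t_i}$, and put
$$v_i=\mathbb E\,x_{f_i},\qquad v_i'=\mathbb E\big[x_{f_i}\mathbf 1\{f_i\notin Y_n\}\big].$$
For every $j$, the $j$-th entry of $r^{t_i}$ has expected value at most $v_i$. This follows from SC by pairing rankings that differ by an exchange of positions $1$ and $j$.

Under $t$, if firm $i$ has turn $\tau$, she hires one of her first $\tau$ entries. Her hires of entries other than the first thus contribute at most $\mathbb E[\tau-1]\,v_i=\frac{n-1}2v_i$ to welfare.

The first entries that are hired under $t$ are distinct candidates. Those in $Y_n$ contribute at most $W(s)$, and the others contribute at most $\sum_iv_i'$. Hence
$$W(t)\le W(s)+\sum_i\Big(\frac{n-1}2v_i+v_i'\Big).\tag{5}$$

A firm that deviates from $s$ to $t_i$ hires $f_i$ unless $f_i\in C_i$. By Lemma 6,
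$$u_i(t_i,s_{-i})\ge v_i-\Big(1-\frac1n\Big)(v_i-v_i')=\frac{v_i}n+\frac{n-1}nv_i'.$$
Multiply this by $\binom n2$, and note that $(n-1)^2/2\ge1$ for $n\ge3$. Then (5) gives
$$W(t)\le W(s)+\binom n2\sum_iu_i(t_i,s_{-i}).$$
Averaging over a CCE proves the upper bound.

**Lower bound.** There is one prize, and firm $i$ has menu $\{A,R_i\}$. The technologies $R_1,\dots,R_n$ share one uniform order $\pi$ of the non-prize candidates, while $A$ uses an independent uniform order. Fix $\epsilon>0$ and put $Z=1+\epsilon+n(n-1)$. Independently of these orders, draw one of the following states.

- With probability $1/Z$, the prize is first in every ranking.
- With probability $\epsilon/Z$, the prize is first in $A$.
- For each $i\in\{1,\dots,n\}$ and $j\in\{2,\dots,n\}$, with probability $1/Z$, the prize is at position $j$ of $R_i$. Call this state $(i,j)$.

In every ranking that the state does not specify, insert the prize at an independent uniform position. Taken alone, each technology is a prize technology with nonincreasing $p_j$, so it is SC.

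Under all-$A$, each firm earns $(1+\epsilon)/(nZ)+o(1)$. A firm deviating to $R_i$ finds the first entry of $\pi$ available with probability $1-o(1)$, because $\pi$ is independent of the ranking of $A$ given $x$. Up to $o(1)$, she therefore gets the prize only in the first state, and only when she moves first. She earns $1/(nZ)+o(1)$, so all-$A$ is a strict equilibrium for large $m$.

Now consider the profile $(R_1,\dots,R_n)$. In the first state the prize is hired. In state $(i,j)$, with probability $1-o(1)$, the predecessors of $i$ hire an initial segment of $\pi$. Firm $i$ then gets the prize exactly when her turn is at least $j$. The welfare is
$$\frac1Z\Big(1+\sum_{i=1}^n\sum_{j=2}^n\frac{n-j+1}n\Big)+o(1)=\frac{1+\binom n2}{Z}+o(1).$$
The equilibrium welfare is $(1+\epsilon)/Z+o(1)$. Let $m\to\infty$ and then $\epsilon\to0$. ∎

## 7. Independent technologies that are only approximately consistent

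Suppose the technologies are independent, $K$ of those in an optimal profile are $\rho$-SC, and the others in that profile are SC. Our results give
$$\mathrm{PoA}\le1+(1-1/n)\rho^{-K}.$$
This is tight for $K=1$. For $K\le2$, which includes every two-firm game, it improves the bound $1+\rho^{-2}$ stated in [KST]. We do not claim to improve that statement in general.

However, the appendix lemma from which [KST] derive that statement fails as written. The lemma runs both profiles in the same fixed order. Let $o$ be firm $i$'s hire under $t$, and let $a$ be her hire under $(t_i,s_{-i})$. For independent $\rho$-SC technologies, the lemma asserts that
$$\mathbb E[x_a\mathbf 1\{o\notin C_i\}]\ge\rho^2\,\mathbb E[x_o\mathbf 1\{o\notin C_i\}].\tag{6}$$

For a counterexample, take one prize, an even $m$, and $n=m-1$ firms with $i$ last. All technologies are private and independent. Those in $s$, and $t_i$, output uniform rankings. Under $t$, each predecessor of $i$ uses a prize technology whose prize position is uniform with probability $1-\epsilon$, and otherwise uniform on the lower half. This technology is $\rho$-SC for $\rho=(1-\epsilon)/(1+\epsilon)$.

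When $j$ candidates including the prize remain, such a predecessor takes the prize with probability at most $(1-\epsilon)/j+\epsilon2^{1-j}$. Multiplying the survival probabilities over $j=3,\dots,m$ shows that the prize reaches firm $i$ under $t$ with probability $\theta=\Omega(m^{\epsilon-1})$.

Under $s$, firm $i$ faces an independent uniform pair of candidates. Outcomes in which this pair omits the prize contribute nothing to (6). So condition on the pair consisting of the prize and some other candidate $c$.

- The expectation on the right of (6) becomes $\theta/2$.
- The expectation on the left is at most $2/(m-1)+\theta/3$. Indeed, either $c$ also reaches firm $i$ under $t$, or the prize must reach her under $t$ and beat two distinct candidates in her uniform ranking.

Since $m\theta\to\infty$, the ratio of the two expectations is at most $2/3+o(1)$. This contradicts (6) for small $\epsilon>0$.

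The example does not affect the case $\rho=1$, and it does not refute the bound $1+\rho^{-2}$ itself. The exact PoA with many independent $\rho$-SC technologies remains open.
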